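\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rank}{rank}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{definicion}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Topology of balls and Gromov hyperbolicity: short proofs]
{Short proofs of two theorems on the topology of balls and the Gromov hyperbolicity of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonzalo, Portilla, Rodr\'{\i}guez and Tour\'{\i}s bounded the topology of metric balls in surfaces with $K\ge -k^2$. They used this bound to decide when a Riemann surface remains Gromov hyperbolic after a uniformly separated family of continua and points is deleted. We give short, independent proofs of both theorems. The first works for all smooth metrics and needs no description of the cut locus. The second reduces the problem to the thinness of polygons in the hyperbolic plane.
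\end{abstract}

\maketitle

\section{Introduction.}

The article \cite{GPRT} has two principal results, and we reprove both in full. The first, \cite[Theorem 2.3]{GPRT}, bounds the number of generators of the fundamental group of a ball by the amount by which a slightly larger distance circle is shorter than its hyperbolic model. The second, \cite[Theorem 6.1]{GPRT}, is the main theorem. It concerns a Riemann surface $S$ and a uniformly separated set $E\subset S$, and says that $S\setminus E$ is Gromov hyperbolic for its own Poincar\'e metric exactly when $S$ is hyperbolic and a quantity measuring the handles near $E$ is finite. Here they are Theorems~\ref{t:balls} and~\ref{t:main}.

Behind the first result is an inequality for the derivative of the length of distance circles, due to Fiala \cite{F} for analytic metrics and to Hartman \cite{H} for smooth ones; see \cite[Chapter 4]{SST}, and \cite{St} for a recent application. These proofs, like the one in \cite{GPRT}, study how distance circles meet the cut locus. Another route is polyhedral approximation \cite[\S\S 2--3]{BZ}. In Section~2 we mollify the distance function instead. Its Hessian is bounded above and vanishes in the radial direction almost everywhere, so Fatou's lemma disposes of the cut locus. The inequality is classical, and only this proof of it is offered as new. The smoothing is of the kind used by Greene and Wu \cite{GW}, and Petrunin \cite{P} has combined smoothed semiconcave functions with the Gauss--Bonnet formula on level sets in a different problem.

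The proof of the main theorem in \cite{GPRT} is a long chain. It starts from three results of Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite[Proposition 5.1, Theorems 5.3 and 5.4]{PRT}, which include a criterion with an additional uniform hyperbolicity hypothesis. That hypothesis is then removed by means of the bound for balls, an induction on the deleted sets, an extension theorem for bordered surfaces and the Riemann mapping theorem. We use none of these results. A planar piece of the surface is shown to be hyperbolic by cutting the inside of a triangle along shortest arcs and lifting it to the disk (Proposition~\ref{p:planar}). A shortest loop bounds the handles (Proposition~\ref{p:handles}). Finally, collapsing the borders of the pieces turns $S$ and $S\setminus E$ into spaces with cut points, which can be compared piece by piece. This last step is a variant of the tree decompositions of Rodr\'{\i}guez and Tour\'{\i}s \cite{RT}. Sections 3 to 6 do not depend on Section~2.

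\medskip

\noindent{\bf Notations and conventions.} Surfaces are connected and orientable. As in \cite{GPRT}, the border of a bordered subsurface $U$ consists of simple closed curves and is locally Lipschitz. We write $d_U$ for the intrinsic distance of $U$, obtained by minimizing the length of paths in $U$. The supremum of the empty set is $0$.

\section{Topology of metric balls.}

Fix a point $p$ in a surface $S$ with a smooth Riemannian metric. Put $\rho=d(p,\cdot)$, $B_t=\{\rho<t\}$ and $\overline B_t=\{\rho\le t\}$. Let $n(t)$ be the least number of generators of $\pi_1(B_t)$, and let $\ell(t)$ be the length of $\p B_t$.

\begin{teo}\label{t:balls}
Let $k,c,r_0>0$ and $R=r_0+c/k$. Suppose that all geodesics from $p$ are defined up to length $R$, that $B_R\ne S$, and that $K\ge -k^2$ on $B_R$. Then there is $r'\in(r_0,R)$ such that $B_{r'}$ and $\overline B_{r'}$ are homotopy equivalent and
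\[
n(r')\le M:=\frac1{\sinh c}\Big(\sinh (kR)-\frac{k\,\ell(R)}{2\pi}\Big).
\]
One can choose $r'$ so that the inequality is strict, unless $K\equiv-k^2$ on $B_R$ and $\exp_p$ is injective on the open disk of radius $R$.
\end{teo}

In \cite{GPRT} the metric is also required to be analytic or to have $K\le0$.

We keep the hypotheses of the theorem throughout this section. The ball $\overline B_R$ is compact. After enlarging the metric outside a neighborhood of it, we may assume that $S$ is complete. We use the following textbook facts (see \cite[Chapter 13]{dC} and \cite{SST}). The distance $\tau(\theta)\in(0,\infty]$ to the cut point in the unit direction $\theta$ is continuous. The cut locus is closed and has area zero. Away from it and from $p$, the function $\rho$ is smooth and $|\nabla\rho|=1$, so that
\begin{equation}\label{radial}
\Hess\rho\,(\nabla\rho,\nabla\rho)=0 .
\end{equation}
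For $0<t\le R$ define
\[
L(t)=\int_{\{\tau\ge t\}}|\p_\theta\exp_p(t\theta)|\,d\theta .
\]
Then $\ell(t)\le L(t)\le\frac{2\pi}k\sinh(kt)$, the second inequality by Rauch's comparison theorem. The function $L$ is left-continuous by dominated convergence, and polar coordinates give $\int_{B_R}h(\rho)\,dA=\int_0^R hL\,dt$ for bounded measurable $h$.

Since $B_t$ is a noncompact surface, its fundamental group is free. Every cycle in $B_t$ lies in a smaller ball, so with real coefficients
\begin{equation}\label{rank}
n(t)=\dim H_1(B_t)=\sup_{s<t}\,\rank\big(H_1(B_s)\to H_1(B_t)\big).
\end{equation}
Each of these ranks is monotone in $t$, and rational $s$ suffice. Hence $n$ is measurable.

\begin{prop}[Fiala--Hartman inequality]\label{p:FH}
In the sense of distributions on $(0,R)$,
\[
L'(t)\le 2\pi\big(1-n(t)\big)-\int_{B_t}K\,dA .
\]
\end{prop}

\begin{proof}
\emph{Smoothing.} Let $q\ne p$, and let $z$ be a point near $q$ on a minimizing geodesic from $p$ to $q$. The function
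\begin{equation}\label{support}
\rho(z)+d(z,\cdot)
\end{equation}
is smooth near $q$ and touches $\rho$ from above at $q$. If $d(z,q)$ is kept small and fixed, its second derivatives are bounded locally uniformly in $q$. Thus $\rho$ is semiconcave away from $p$: in small charts, $\rho(x)-C|x|^2$ is concave for some $C$.

Take a finite partition of unity $\{\psi_i\}$ near $\overline B_R$. Choose $\psi_0$ equal to $1$ near $p$ and supported away from the cut locus, and the other $\psi_i$ supported in charts as above. In the $i$-th chart, mollify $\rho$ at scale $1/j$ and add a constant, tending to $0$ as $j\to\infty$, to obtain $\rho_{ij}\ge\rho$ on the support of $\psi_i$. Set $u_j=\psi_0\rho+\sum_{i\ge1}\psi_i\rho_{ij}$. Mollification preserves Lipschitz bounds and upper bounds on second derivatives. Therefore $u_j$ is smooth off $p$, and:
\begin{enumerate}
\item[(a)] $\rho\le u_j\le\rho+\varepsilon_j$ with $\varepsilon_j\to0$, and $u_j=\rho$ on a fixed neighborhood of $p$;
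\item[(b)] on compact subsets of $B_R\setminus\{p\}$, both $|\nabla u_j|$ and $\Hess u_j$ are bounded above, uniformly in $j$;
\item[(c)] $u_j\to\rho$ locally in $C^2$ away from $p$ and the cut locus.
\end{enumerate}

\emph{Level curves.} For $0<t<R$ let $\Omega_j(t)$ be the component of $\{u_j<t\}$ containing $p$, and let $b_j(t)$ be its first Betti number. By (a), $B_{t-\varepsilon_j}\subset\Omega_j(t)\subset B_t$, so \eqref{rank} gives
\begin{equation}\label{lsc}
\liminf_j b_j(t)\ge n(t).
\end{equation}
Let $A_j$ be the open set of points $x\in B_R\setminus\{p\}$ such that $u_j(x)<R$, $\nabla u_j(x)\ne0$ and $x\in\p\Omega_j(u_j(x))$. On $A_j$, let $\kappa_j$ be the geodesic curvature of the level curves of $u_j$. Thus $\kappa_j|\nabla u_j|=\Hess u_j(v,v)$, where $v$ is a unit tangent to the level curve. By Sard's theorem almost every $t$ is a regular value of $u_j$. For such $t$ we have $A_j\cap\{u_j=t\}=\p\Omega_j(t)\ne\varnothing$, and the Gauss--Bonnet formula reads
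\begin{equation}\label{GB}
\int_{\p\Omega_j(t)}\kappa_j\,ds=2\pi\big(1-b_j(t)\big)-\int_{\Omega_j(t)}K\,dA .
\end{equation}

Put $e_j=\Delta u_j-\mathbf 1_{A_j}\kappa_j|\nabla u_j|$. On $A_j$ this is the Hessian of $u_j$ in the unit normal direction, and elsewhere it is $\Delta u_j$. So (b) bounds $e_j$ from above on compact subsets of $B_R\setminus\{p\}$, uniformly in $j$. Moreover, $e_j\to0$ almost everywhere. Indeed, let $x\in B_R\setminus\{p\}$ lie off the cut locus. The minimizing segment from $p$ to $x$ also avoids the cut locus, so by (a) and (c) the function $u_j$ has positive derivative along it for large $j$. Hence $x\in A_j$, and $e_j(x)\to0$ by (c) and \eqref{radial}.

\emph{Passing to the limit.} Let $\varphi\ge0$ be smooth with compact support in $(0,R)$. For large $j$, the functions $\varphi(u_j)$ are supported in a fixed compact subset of $B_R\setminus\{p\}$. Integration by parts, the coarea formula and \eqref{GB} give
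\begin{align*}
-\int\varphi'(u_j)|\nabla u_j|^2\,dA&=\int\varphi(u_j)\,\Delta u_j\,dA\\
&=\int\varphi(u_j)\,e_j\,dA+\int_0^R\varphi(t)\Big(2\pi\big(1-b_j(t)\big)-\int_{\Omega_j(t)}K\,dA\Big)dt .
\end{align*}
The left side tends to $-\int_0^R\varphi'L\,dt$ by dominated convergence, and the integrals of $K$ over $\Omega_j(t)$ converge boundedly to those over $B_t$. By Fatou's lemma the term containing $e_j$ has upper limit at most $0$. By Fatou's lemma and \eqref{lsc}, $\liminf_j\int\varphi\, b_j\,dt\ge\int\varphi\, n\,dt$. The inequality follows.
\end{proof}

The next fact is well known (compare \cite{H}). It is needed only for the statement about closed balls.

\begin{lema}\label{l:closed}
For almost every $t\in(0,R)$, the balls $B_t$ and $\overline B_t$ are homotopy equivalent.
\end{lema}

\begin{proof}
Call $q\neq p$ critical if the initial directions of the minimizing geodesics from $q$ to $p$ lie in no open half-plane. If the level $\{\rho=t\}$ has no critical point, the flow of a gradient-like vector field retracts both balls by deformation onto a slightly smaller closed ball; this is the isotopy lemma of Grove and Shiohama \cite{GS}.

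At a critical point $q$, either the directions lie in no closed half-plane or two of them are opposite. In the first case the functions \eqref{support} show that $q$ is a strict local maximum of $\rho$, and there are only countably many of those. In the second case $2\rho(q)$ is the length of a geodesic loop at $p$. Such loops are critical points of the energy on finite-dimensional manifolds of broken geodesics \cite[\S16]{M}, so their lengths form a null set by Sard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balls}]
Consider the nonnegative functions
\[
F(t)=\frac{2\pi}k\sinh(kt)-L(t),\qquad G(t)=\int_0^tF,\qquad
w(t)=2\pi n(t)+\int_{B_t}(K+k^2)\,dA .
\]
Since $k^2G(t)=2\pi(\cosh(kt)-1)-k^2\area(B_t)$, Proposition~\ref{p:FH} says that $F'\ge k^2G+w$. Write $\omega(t)=\cosh(k(R-t))$. The left-continuous function $F\omega-G\omega'$ has distributional derivative $(F'-k^2G)\,\omega\ge w\omega$. It is at least $F$ on $(0,R)$ and equals $F$ at $R$. Hence, for $r_0\le T<R$,
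\begin{equation}\label{key}
F(T)+\int_T^R w\omega\,dt\;\le\;F(R)\;\le\;\frac{2\pi}kM\sinh c\;=\;2\pi M\int_{r_0}^R\omega\,dt .
\end{equation}
If $n<M$ on a subset of $(r_0,R)$ of positive measure, Lemma~\ref{l:closed} provides $r'$ with strict inequality. Otherwise, \eqref{key} with $T=r_0$ forces $n=M$ almost everywhere on $(r_0,R)$ and $K\equiv-k^2$ on $B_R$. Lemma~\ref{l:closed} again provides $r'$, and it remains to show that $\tau\ge R$ in this case.

Now $|\p_\theta\exp_p(t\theta)|=\sinh(kt)/k$ for $t<R$, so \eqref{key} becomes
\begin{equation}\label{linear}
\frac{\sinh(kT)}k\,\big|\{\tau<T\}\big|=F(T)\le2\pi M\int_{r_0}^T\omega\,dt\qquad(r_0\le T<R).
\end{equation}
Taking $T=r_0$ gives $\tau\ge r_0$, by continuity of $\tau$.

Suppose that $\tau(\theta_0)=r_0$ for some $\theta_0$. Then $q=\exp_p(r_0\theta_0)$ is a nearest cut point, and it is not conjugate to $p$. By Klingenberg's lemma \cite[Chapter 13, Proposition 2.12]{dC}, a second minimizing geodesic reaches $q$ with the opposite velocity. Use it in \eqref{support}. The resulting function has gradient $-\p_t$ at $q$ in the polar coordinates $(t,\theta)$ near $(r_0,\theta_0)$, so
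\[
\rho(\exp_p(t\theta))\le r_0-(t-r_0)+O\big((t-r_0)^2+|\theta-\theta_0|^2\big).
\]
The right side is less than $t$ when $t=r_0+C|\theta-\theta_0|^2$, with $C$ large and fixed and $\theta\ne\theta_0$ close to $\theta_0$. Thus $\tau(\theta)\le r_0+C|\theta-\theta_0|^2$ near $\theta_0$. Then $|\{\tau<T\}|\ge\sqrt{(T-r_0)/C}$ for $T$ close to $r_0$, which contradicts \eqref{linear}.

Therefore $\min\tau>r_0$. The balls of radius slightly larger than $r_0$ are then disks, so $M=0$, and \eqref{linear} gives $\tau\ge R$.
\end{proof}

\section{Background on Gromov hyperbolic spaces.}

\begin{definicion}
A geodesic metric space is \emph{$\delta$-thin} if each side of every geodesic triangle lies within distance $\delta$ of the union of the other two. It is \emph{hyperbolic} if it is $\delta$-thin for some $\delta$.
\end{definicion}

The definition by Gromov products used in \cite{GPRT} is equivalent, up to a factor $4$ in the constants. We need two standard facts \cite[Chapter III.H.1]{BH}. First, if two geodesic spaces are quasi-isometric and one is $\delta$-thin, then the other is $\delta'$-thin, where $\delta'$ depends only on $\delta$ and the quasi-isometry constants. Second, the Poincar\'e disk $\DD$ is $1$-thin. Drawing diagonals, it follows that each side of a closed geodesic polygon in $\DD$ with at most $m$ sides lies within distance $m$ of the union of the others.

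The following reduction is well known; see \cite{RT}.

\begin{lema}\label{l:jordan}
A geodesic space is $\delta$-thin if all its geodesic triangles that are Jordan curves are $\delta$-thin.
\end{lema}

\begin{proof}
Let a triangle have sides $a,b,c$, and let $x\in a\setminus(b\cup c)$. Let $a'\subset a$ be the subarc through $x$ that meets $b\cup c$ exactly at its two endpoints. These endpoints are joined in $b\cup c$ by a simple arc made of two geodesics. This arc and $a'$ form a Jordan triangle, so $d(x,b\cup c)\le\delta$.
\end{proof}

Let $\{A_i\}$ be disjoint compact subsets of a proper geodesic space $(X,d)$. To \emph{collapse} them means to identify each $A_i$ to a point. The distance $\hat d$ on the quotient $\hat X$ is the infimum of the total lengths of finite chains of paths in $X$, where a chain may jump at no cost between points of the same $A_i$.

\begin{lema}\label{l:collapse}
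Suppose that the $A_i$ have diameter at most $D$ and are divided into groups of at most $N$ sets, with sets in different groups at distance at least $r>0$. Then $\hat X$ is a proper geodesic space, and
\[
\hat d\le d\le(1+ND/r)\,\hat d+ND .
\]
If there is only one group, one may take $r=\infty$.
\end{lema}

\begin{proof}
We may restrict to chains that jump at most once in each $A_i$. Such a chain of length $\lambda$ jumps in at most $1+\lambda/r$ groups. Filling in its jumps adds at most $ND(1+\lambda/r)$ to its length, which proves the inequalities. Each $A_i$ is at positive distance from the union of the others, so $\hat d$ is a length metric inducing the quotient topology. By the inequalities, closed balls of $\hat X$ are images of compact sets. So $\hat X$ is proper, and hence geodesic.
\end{proof}

\section{Definitions and basic facts on Riemann surfaces.}

From now on $S$ is an \emph{open non-exceptional} Riemann surface: it has no border and its universal cover is $\DD$ (it may be compact). Every such surface carries its own Poincar\'e metric, which is complete and has curvature $-1$. The next two definitions are those of \cite{PRT,GPRT}.

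\begin{definicion}
A union $E=\bigcup_nE_n$ of compact subsets of $S$ is \emph{$(r,s,N)$-uniformly separated} if there are compact bordered surfaces $V_n$ of genus zero, with $E_n\subset V_n\subset S$, such that:
\begin{enumerate}
\item $\p V_n$ consists of at most $N$ curves, of total length at most $s$;
\item $V_n\setminus E_n$ is connected and $d_S(\p V_n,E_n)\ge r$;
\item $d_S(V_n,V_m)\ge r$ for $n\ne m$.
\end{enumerate}
\end{definicion}

Fix such a family $\{V_n\}$, and put $S^*=S\setminus E$ and $Y=S\setminus\bigcup_n\inte V_n$. The letter $X$ will stand for either $S$ or $S^*$, with its own Poincar\'e metric. We write $U_n=V_n\cap X$, with the intrinsic distance induced by $X$.

\begin{definicion}
A \emph{cluster} of $V_n$ is the union of the curves of $\p V_n$ that lie in one component of $S\setminus\inte V_n$. The number $D_X$ is the supremum of $d_{U_n}(\eta,\eta')$ over all $n$ and all pairs of distinct curves $\eta,\eta'$ in the same cluster of $V_n$.
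\end{definicion}

Two curves in the same cluster of $V_n$ can be joined in $X\setminus\inte U_n$, also when $X=S^*$. Indeed, a path in $S\setminus\inte V_n$ meets only finitely many $V_m$, and it can be rerouted inside the connected sets $V_m\setminus E_m$.

The Schwarz lemma gives the familiar comparison (see \cite[Lemma 3.1]{APR})
\begin{equation}\label{schwarz}
ds_S\le ds_{S^*}\ \text{ on }S^*,\qquad ds_{S^*}\le\coth(r/2)\,ds_S\ \text{ on }Y .
\end{equation}
For the second inequality, note that a covering $\DD\to S$ sending $0$ to a point of $Y$ maps the disk $\{|z|<\tanh(r/2)\}$ into $S^*$. It follows from \eqref{schwarz} that $D_S\le D_{S^*}$. It also follows that, for both choices of $X$, the sets $U_n$ are at mutual distance at least $r$ and $\p U_n=\p V_n$ has length at most
\[
s':=s\coth(r/2).
\]

\section{Two estimates for bordered surfaces.}

In this section $X$ is any complete surface of curvature $-1$. We let $U\subset X$ be a bordered subsurface, closed as a subset, whose border consists of at most $N$ curves of total length at most $s$. The first estimate takes the place of \cite[Theorem 5.5]{GPRT}.

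\begin{prop}\label{p:planar}
Suppose that capping the border curves of $U$ with disks gives a topological sphere or plane. Then $(U,d_U)$ is $\delta$-thin, with $\delta$ depending only on $N$ and $s$.
\end{prop}

\begin{proof}
Collapse each border curve of $U$ to a point, called a \emph{node}. The result is a space $(W,d)$ homeomorphic to the sphere or the plane. By Lemmas~\ref{l:collapse} and~\ref{l:jordan}, it suffices to prove that Jordan triangles in $W$ are uniformly thin. Let $T$ be one, with sides $a,b,c$, and let $\Delta\subset W$ be a closed disk bounded by $T$.

We build a graph $\Gamma\subset\Delta$, starting with $T$. As long as some nodes of $\Delta$ are not on the graph, we add a shortest path $\sigma$ from the current graph to the set of those nodes. This path meets the current graph only at its initial point, its \emph{foot}, and has no node in its interior. Since the current graph contains $T$, minimality gives
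\begin{equation}\label{foot}
d(y,\text{foot of }\sigma)\le d(y,T)\qquad\text{for all }y\in\sigma .
\end{equation}
Let $P$ consist of the three vertices of $T$, all the nodes of $W$ and all the feet, so that $|P|\le2N+3$. The final graph $\Gamma$ is connected and has only one cycle, so $P$ divides it into at most $2N+3$ edges. Each edge comes from a geodesic segment of $X$, because it is minimizing and has no node in its interior.

Cutting $\Delta$ along $\Gamma$ leaves a disk with no node inside. Its boundary runs once along each edge of $T$ and twice along each other edge. In $U$, the nodes on this boundary open up into arcs of $\p U$, and we obtain a loop that bounds the cut disk and is therefore null-homotopic. Lift the loop to $\DD$, and replace each lifted arc of $\p U$ by the geodesic segment with the same ends, whose length is at most $s$. This gives a closed geodesic polygon with at most $m=4(2N+3)$ sides. Put $h=m+s$.

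Let $x$ be a point of an edge $e\subset a$. The lift of $x$ is within $m$ of another side of the polygon, and $e$ occurs only once in the loop. So some path in $X$ of length at most $h$ goes from $x$ to $\p U$ or to an edge other than $e$. Stop this path if it reaches $\p U$. We conclude that, in $W$, either $x$ is within $h$ of a node, or $d(x,y)\le h$ for a point $y$ of an edge other than $e$. In the latter case there are three possibilities:
\begin{itemize}
\item If $y\in b\cup c$, then $d(x,b\cup c)\le h$.
\item If $y\in a$, then a point of $P$ lies between $x$ and $y$ on the geodesic $a$, so $d(x,P)\le h$.
\item If $y$ is on an added path, then $d(y,P)\le h$ by \eqref{foot}, so $d(x,P)\le2h$.
\end{itemize}
Thus every point of $a$ is within $h$ of $b\cup c$ or within $2h$ of $P$. As $a$ is minimizing, its points within $2h$ of $P$ form a set of length at most $4h|P|\le mh$. Hence all of $a$ is within $(m+1)h$ of $b\cup c$.
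\end{proof}

The second estimate is a quantitative form of \cite[Proposition 5.1]{PRT}. Its proof uses the standard observation that a shortest homologically nontrivial loop has no shortcuts.

\begin{prop}\label{p:handles}
Suppose that $X$ is $\delta$-thin and that two border curves $\eta,\eta'$ of $U$ can be joined in $X\setminus\inte U$. Then $d_U(\eta,\eta')\le s+4N\delta$.
\end{prop}

\begin{proof}
Put $D=d_U(\eta,\eta')$, assume that $D>s$, and let $f=d_U(\eta,\cdot)$ on $U$. The set $f(\p U)$ is a union of at most $N$ intervals of total length at most $s$. So it misses an interval $(\alpha,\alpha+\lambda)\subset(0,D)$ with $\lambda\ge(D-s)/N$. Define $g:X\to\RR/\lambda\ZZ$ by $g=f-\alpha$ at the points of $U$ where $\alpha<f<\alpha+\lambda$, and by $g=0$ elsewhere. Since $g$ vanishes on $\p U$, it is $1$-Lipschitz on $X$.

Call the degree of $g$ on a loop the degree of that loop. A loop that goes from $\eta$ to $\eta'$ in $U$ and returns in $X\setminus\inte U$ has degree $1$. Every loop of nonzero degree has length at least $\lambda$ and meets the bounded set $g^{-1}(\lambda/2)$. By the Arzel\`a--Ascoli theorem there is a shortest such loop $\gamma$, of length $\Lambda\ge\lambda$.

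The distance between two points of $\gamma$ is the length of the shorter arc between them. Otherwise a geodesic joining them would split $\gamma$ into two shorter loops, one of them of nonzero degree. So the two halves of $\gamma$ form a geodesic bigon, and the midpoint of one half is at distance $\Lambda/4$ from the other. Hence $(D-s)/N\le\Lambda\le4\delta$.
\end{proof}

\section{The main theorem on hyperbolicity.}

We return to the notation of Section~4.

\begin{teo}\label{t:main}
Let $S$ be an open non-exceptional Riemann surface, and let $E=\bigcup_nE_n$ be $(r,s,N)$-uniformly separated in $S$, with every $E_n$ simply connected. Then $S^*=S\setminus E$ is hyperbolic if and only if $S$ is hyperbolic and $D_{S^*}<\infty$. More precisely:
\begin{enumerate}
\item If $S$ is $\delta$-thin and $D_{S^*}<\infty$, then $S^*$ is $\delta^*$-thin, with $\delta^*$ depending only on $r,s,N,D_{S^*}$ and $\delta$.
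\item If $S^*$ is $\delta^*$-thin, then $D_{S^*}\le s\coth(r/2)+4N\delta^*$, and $S$ is $\delta$-thin with $\delta$ depending only on $r,s,N$ and $\delta^*$.
\end{enumerate}
\end{teo}

\begin{proof}
The bound for $D_{S^*}$ in (2) is Proposition~\ref{p:handles}, applied to $V_n\setminus E_n\subset S^*$. So we may assume that $D_{S^*}<\infty$, and we must show that $S$ and $S^*$ are hyperbolic together. Below, ``uniformly'' means with constants depending only on $r,s,N,D_{S^*}$ and on any thinness constant being assumed.

Let $X$ be $S$ or $S^*$. Since $D_S\le D_{S^*}$, each cluster of $V_n$ has $d_{U_n}$-diameter at most $D_{S^*}+s'$. Collapse all clusters of all the $V_n$, and denote images in the quotient by hats. By Lemma~\ref{l:collapse}, with one group for each $n$, the space $\hat X$ is uniformly quasi-isometric to $X$. Call the sets $\hat U_n$ and the connected components of $\hat Y$ the \emph{pieces} of $\hat X$.

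\smallskip
\emph{The space $\hat X$ is $\delta$-thin if and only if all its pieces are.} Fix $n$. The components $C$ of $S\setminus\inte V_n$ give finitely many disjoint closed sets $\hat C\subset\hat X$, the images of the sets $C\cap X$. Together with $\hat U_n$ they cover $\hat X$, and each of them meets $\hat U_n$ in a single point. Therefore a simple arc with both ends in one of the sets $\hat U_n$, $\hat C$ stays in that set, and every Jordan curve lies in one of these sets.

Now let $n$ vary. A point is in $\hat Y$ exactly when it lies in some $\hat C$ for every $n$, and a component of $\hat Y$ lies in a single $\hat C$ for every $n$. It follows that a simple arc with both ends in a piece stays in that piece, and that every Jordan curve lies in a piece. The first fact shows that the distance of $\hat X$ restricts to the intrinsic distance on each piece. The second, with Lemma~\ref{l:jordan}, proves the assertion.

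\smallskip
\emph{The pieces $\hat U_n$ are uniformly hyperbolic.} Capping the border of $V_n$ gives a sphere. In it, $E_n$ is a compact connected set with connected complement, so this complement is a topological plane. Thus Proposition~\ref{p:planar} applies, with $s'$ in place of $s$, both to $V_n\subset S$ and to $V_n\setminus E_n\subset S^*$. By Lemma~\ref{l:collapse}, $\hat U_n$ is uniformly quasi-isometric to $U_n$.

\smallskip
Consequently $X$ is hyperbolic if and only if the components of $\hat Y$ have a common thinness constant, and each constant controls the other uniformly. These components are the same sets for $X=S$ and for $X=S^*$. By \eqref{schwarz}, their two intrinsic distances differ by a factor of at most $\coth(r/2)$. So $S$ is hyperbolic if and only if $S^*$ is, with uniform constants. In (2), the bound already obtained for $D_{S^*}$ removes the dependence of $\delta$ on that number.
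\end{proof}

If $S$ has genus zero, every simple closed curve separates it. Each cluster is then a single curve and $D_{S^*}=0$, so we recover the following case treated in \cite{GPRT}.

\begin{coro}
Under the hypotheses of Theorem~\ref{t:main}, if $S$ has genus zero, then $S^*$ is hyperbolic if and only if $S$ is. Each thinness constant is bounded in terms of the other and of $r,s,N$.
\end{coro}

\begin{thebibliography}{GPRT}

\bibitem[APR]{APR} V. \'Alvarez, D. Pestana, J. M. Rodr\'{\i}guez, Isoperimetric inequalities in Riemann surfaces of infinite type, \emph{Rev. Mat. Iberoamericana} 15 (1999).

\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BZ]{BZ} Yu. D. Burago, V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem[dC]{dC} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem[F]{F} F. Fiala, Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive, \emph{Comment. Math. Helv.} 13 (1941), 293--346.

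\bibitem[GPRT]{GPRT} J. Gonzalo, A. Portilla, J. M. Rodr\'{\i}guez, E. Tour\'{\i}s, The topology of balls and Gromov hyperbolicity of Riemann surfaces, arXiv:1009.3881 (2010).

\bibitem[GW]{GW} R. E. Greene, H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 47--84.

\bibitem[GS]{GS} K. Grove, K. Shiohama, A generalized sphere theorem, \emph{Ann. of Math.} 106 (1977), 201--211.

\bibitem[H]{H} P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964), 705--727.

\bibitem[M]{M} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem[P]{P} A. Petrunin, An upper bound for the curvature integral, \emph{St. Petersburg Math. J.} 20 (2009), 255--265.

\bibitem[PRT]{PRT} A. Portilla, J. M. Rodr\'{\i}guez, E. Tour\'{\i}s, The role of funnels and punctures in the Gromov hyperbolicity of Riemann surfaces, \emph{Proc. Edinb. Math. Soc.} 49 (2006), 399--425.

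\bibitem[RT]{RT} J. M. Rodr\'{\i}guez, E. Tour\'{\i}s, Gromov hyperbolicity through decomposition of metric spaces, \emph{Acta Math. Hungar.} 103 (2004).

\bibitem[SST]{SST} K. Shiohama, T. Shioya, M. Tanaka, \emph{The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge University Press, 2003.

\bibitem[St]{St} M. Stehl\'{\i}k, An improved isodiametric inequality for convex surfaces, arXiv:2611.08829 (2026).

\end{thebibliography}

\end{document}
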